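\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand\tr{\operatorname{tr}}
\newcommand\rd{\operatorname{rd}}
\newcommand\val{\operatorname{val}}
\newcommand\diag{\operatorname{diag}}
\newcommand\re{\operatorname{Re}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Bc{\mathcal{B}}
\newcommand\np[1]{\|#1\|_\psi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Tsirelson bounds and quantum Horn bodies]{Universality of Tsirelson Bounds and Quantum Horn Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 81P40, 15A42, 03D78}

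\begin{abstract}
A real number is shown to be the Tsirelson bound of a Bell inequality with rational coefficients if and only if it is the supremum of a recursively enumerable set of rationals. A fixed number of measurements suffices. The same numbers are the maxima of rational spectral statistics on a single asymptotic quantum Horn body. In particular, there is one Bell inequality whose quantum value is not computable. The proof starts from $\mathrm{MIP}^*=\mathrm{RE}$ and uses an exact penalty construction to combine infinitely many games into one noncommutative polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a self--adjoint noncommutative polynomial, and consider the supremum of the normalized trace of $P(a_1,\ldots,a_m)$ over self--adjoint unitary matrices of all sizes. {\em Connes' embedding problem} asks whether this number is always unchanged when matrices are replaced by elements of arbitrary finite von Neumann algebras. It has been translated into two concrete optimization problems.

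The first concerns eigenvalues. Given self--adjoint matrices $a_1,a_2$ and real sequences $\alpha,\beta$, Collins and Dykema~\cite{CD08} consider the eigenvalue functions of all matrices
\begin{equation}\label{eq:pencil}
a_1\otimes U(\diag(\alpha)\otimes1_d)U^*+a_2\otimes V(\diag(\beta)\otimes1_d)V^*,
\end{equation}
where $d\ge1$ and $U,V$ are unitary. The closure $K^{a_1,a_2}_{\alpha,\beta,\infty}$ of this set is an {\em asymptotic quantum Horn body}. For $a_1=a_2=1$ it is described by Horn's recursively generated list of inequalities~\cite{F00}, and these hold in every finite factor~\cite{BCDLT}. By~\cite{CD08}, the embedding problem is equivalent to asking whether, for all coefficients, finite factors produce no further eigenvalue functions. That paper also asks about the shape of the bodies, and a nonconvex one was found in~\cite{CD11}.

The second concerns correlations. A {\em Bell functional} is a linear combination of the probabilities $\langle(A_{x,a}\otimes B_{y,b})\psi,\psi\rangle$, where $\psi$ is a unit vector and $(A_{x,a})_a$, $(B_{y,b})_b$ are projective measurements on two finite dimensional Hilbert spaces. Its supremum, over all dimensions, is its {\em Tsirelson bound}. The embedding problem is equivalent to asking whether commuting measurements on an arbitrary Hilbert space can never exceed this bound; see~\cite{Oz13}.

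A positive answer would have made all of these suprema computable. The answer is negative, by the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen~\cite{JNVWY}, and there is now a counterexample coming from a group~\cite{ALT}. The theorem of~\cite{JNVWY} says that no algorithm approximates the Tsirelson bounds of all Bell functionals at once. It has counterparts for traces~\cite{GH}, for commuting measurements~\cite{Lin} and for tensor norms~\cite{GS}. These results concern infinite families, and would be consistent with every individual bound being rational. For a fixed number of measurements, Fu, Miller and Slofstra~\cite{FMS} proved that exact membership in the set of quantum correlations is undecidable, which leaves open whether the set can be approximated. One is led to the following.

\begin{question}
\begin{enumerate}
\item Can each fixed quantum Horn body with rational data, or each set of quantum correlations of fixed size, be computed to any given accuracy?
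\item Which real numbers occur as maxima of rational functionals on these sets?
\end{enumerate}
\end{question}

Call a real number {\em left computable} if it is the supremum of a recursively enumerable set of rationals. Searching through matrices shows that every number in (ii) is left computable. We prove that there is no other restriction.

\smallskip
{\em There is an integer $n$ such that the Tsirelson bounds of rational Bell functionals, with $n$ measurements of four outcomes on each side, are exactly the left computable numbers} (Theorem~\ref{thm:Bell}). {\em There is a single asymptotic quantum Horn body on which the maxima of rational spectral statistics are exactly the left computable numbers} (Theorem~\ref{thm:Horn}).
\smallskip

Thus $\pi$ and Chaitin's halting probability are Tsirelson bounds, and the answer to (i) is negative. To our knowledge, no individual Tsirelson bound was previously known to be uncomputable. For commuting measurements we obtain an uncomputable value (Theorem~\ref{thm:co}), but not a description of all values.

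There are two difficulties. The first is to fit infinitely many games into finitely many relations. We let a solution of the relations propose the digits of a number, and certify the first $k$ digits by a game. We use the short games of Natarajan and Zhang~\cite{NZ}, so that the loss in simulating the $k$th game is outweighed by the precision of $k$ digits.

The second difficulty is to remove the relations. A polynomial can only penalize a violation of size $\eta$ by an amount of order $\eta^2$, while the violation may gain an amount of order $\eta$. Increasing the penalty then gives a sequence of values converging to the desired one, and says nothing about any term. We include the Lagrange multipliers among the variables, and so obtain an objective in which all errors of first order cancel. This includes the errors coming from the failure of the state to be a trace.

The form of the result is modelled on the description of the entropies of shifts of finite type by Hochman and Meyerovitch~\cite{HM}. Encoding a number by the traces of projections along a computation goes back at least to work on the Atiyah problem~\cite{Gr}. Machines are simulated by operator relations in~\cite{Sl}, \cite{FMS} and, quantitatively, in~\cite{MSZ}. Treating multipliers as penalized variables is a classical device in finite dimensional optimization~\cite{DG}.

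\medskip
Section~\ref{sec:sim} simulates a sequence of games by a stationary system of relations. Section~\ref{sec:pen} turns such a system into one polynomial with an exactly known value. Section~\ref{sec:Bell} converts the polynomial into a Bell functional, and Section~\ref{sec:Horn} converts it, by the linearization of~\cite{CD08}, into a statistic of a quantum Horn body.

\section{Simulation}\label{sec:sim}

Notation: polynomials are noncommutative $*$--polynomials with rational coefficients. We write $\tr$ for the normalized trace on matrices and $R$ for the hyperfinite II$_1$--factor. An {\em involution} is a self--adjoint unitary. For self--adjoint $x$, we put $\rd(x)=1_{[1/2,\infty)}(x)$. The letter $c$ denotes absolute constants. The letter $C$ denotes constants that may depend on the relations under discussion, but not on their solutions, on $\eta$, or on the indices $j,k,l$. Both may change from line to line.

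\begin{definition}
A {\em model} consists of two commuting unital $*$--algebras $\Ac,\Bc$ on a finite dimensional Hilbert space and a vector $\psi$ of norm at most $1$. Put $\varphi(x)=\langle x\psi,\psi\rangle$ and $\np x=\|x\psi\|$. A contraction $a\in\Ac$ is {\em $\eta$--tracial} if there is a contraction $a^\circ\in\Bc$, called a {\em mirror} of $a$, with
\[
\np{a-a^\circ}\le\eta,\qquad\np{(a-a^\circ)^*}\le\eta.
\]
An {\em $\eta$--solution} of a set of relations $\rho=0$ assigns $\eta$--tracial contractions to the variables in such a way that $\np\rho\le\eta$ for each $\rho$.
\end{definition}

For example, if a matrix algebra acts on itself by left and right multiplication and $\psi=1$, then $\varphi=\tr$ and every contraction is $0$--tracial.

\begin{definition}
A {\em stationary system} has a finite tuple $x$ of variables, finitely many {\em initial} relations in $x$, and finitely many {\em step} relations in $x$ and a second copy $x'$. An {\em exact solution} is a sequence $x(0),x(1),\ldots$ of tuples of contractions such that $x(0)$ satisfies the initial relations and each $(x(l),x(l+1))$ satisfies the step relations. An {\em $\eta$--solution of depth $j$} is an $\eta$--solution of these relations for $l\le j$.
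\end{definition}

Fix $b\ge1$. A {\em digit} is an element of $\{0,1\}^b$.

\begin{definition}\label{def:test}
Suppose that for each $k\ge1$ we have disjoint finite sets $X_k,Y_k$ and an integer $m_k$. Suppose that for each string $\sigma$ of $k$ digits we have a set $F_\sigma$ of quadruples $(x,a,y,a')$, with $x\in X_k$, $y\in Y_k$ and $a,a'\in\{0,1\}^{m_k}$.

Call $\sigma$ {\em good} if some matrix algebra contains projective measurements $(q_{x,a})_a$, for $x\in X_k\cup Y_k$, with $q_{x,a}q_{y,a'}=0$ on $F_\sigma$. Call $\sigma$ {\em bad} if in every model
\[
\sum_{(x,a,y,a')\in F_\sigma}\varphi(A_{x,a}B_{y,a'})\ge\tfrac12\varphi(1)
\]
for all positive $A_{x,a}\in\Ac$ and $B_{y,a}\in\Bc$ with $\sum_aA_{x,a}=\sum_aB_{y,a}=1$.

The family $(F_\sigma)$ is a {\em test} if every $\sigma$ is good or bad, and some Turing machine, using space $o(k)$ on input $k$, prints a NAND circuit that computes the indicator function of $F_\sigma$ from $\sigma$. The circuit has one labelled output wire for each quadruple. A finite or infinite sequence of digits is {\em admissible} if all of its nonempty finite initial segments are good.
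\end{definition}

For projections $z_1,\ldots,z_n$, not necessarily commuting, and $\omega\in\{0,1\}^n$, put
\begin{equation}\label{eq:K}
K_\omega=z_n^{(\omega_n)}\cdots z_1^{(\omega_1)},\qquad z^{(1)}=z,\quad z^{(0)}=1-z.
\end{equation}
Summing $K_\omega^*K_\omega$ over the last bit gives the same expression for $z_1,\ldots,z_{n-1}$. In particular, $\sum_\omega K_\omega^*K_\omega=1$.

The purpose of this section is to prove the following.

\begin{theorem}\label{thm:sim}
For every test there are an integer $k_0$ and a stationary system, with distinguished variables $d^1,\ldots,d^b$, having these properties.
\begin{enumerate}
\item For every infinite admissible sequence $(\sigma_0,\sigma_1,\ldots)$, there is an exact solution in $R$ in which $d^\nu(l)$ is the $\nu$th bit of $\sigma_l$.
\item Take an $\eta$--solution of depth $k+k_0$ with all $d^\nu(l)$ self--adjoint, and put $\pi_l^\nu=\rd(d^\nu(l))$ for $l<k$. These projections are $Cc^k\eta$--tracial, and $\np{\pi^\nu_l-d^\nu(l)}$ and $\np{[\pi_l^\nu,\pi_{l'}^{\nu'}]}$ are at most $Cc^k\eta$. If $K_\sigma$ is formed from them in the lexicographic order of $(l,\nu)$, then
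\[
\sum_{|\sigma|=k,\ \sigma\text{ bad}}\np{K_\sigma}^2\le Cc^k\eta^2.
\]
\end{enumerate}
\end{theorem}

It is essential that $c$ does not depend on the test or on $b$. We begin with some standard estimates.

\begin{lemma}\label{lem:calc}
Let $a$ be $\eta$--tracial and let $r\in\Ac$.
\begin{enumerate}
\item We have $\np{ra}\le\np r+\eta\|r\|$. If $a_1$ is $\eta_1$--tracial, then $aa_1$ is $(\eta+\eta_1)$--tracial.
\item We have $|\varphi(ra-ar)|\le\eta(\np r+\np{r^*})$.
\item If $x\in\Ac$ and $y\in\Bc$ are self--adjoint and $\np{x^2-x},\np{x-y}\le\eta$, then $\np{x-\rd(x)}\le2\eta$ and $\np{\rd(x)-\rd(y)}\le6\eta$.
\item If $a$ is a projection, then some projection $p\in\Bc$ satisfies $\np{a-p}\le2\eta$. If $r$ is also a projection and $\np{a-r}\le\eta$, then $|\varphi(a-r)|\le13\eta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $ra\psi=a^\circ r\psi+r(a-a^\circ)\psi$. The same identity shows that $a_1^\circ a^\circ$ is a mirror of $aa_1$. For (ii), note that $ra-ar=r(a-a^\circ)-(a-a^\circ)r$.

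The rest is functional calculus for commuting operators. For real $t$ and $s\in\{0,1\}$, we have $|t-\rd(t)|\le2|t^2-t|$ and $|s-\rd(t)|\le2|s-t|$. This gives (iii), and the first part of (iv) with $p=\rd(\re a^\circ)$. Commuting projections $q,p$ satisfy $|\varphi(q-p)|\le\np{q-p}^2$. Apply this to $q=a$ and to $q=r$.
\end{proof}

Suppose $r$ is a polynomial in $\eta$--tracial contractions, whose degree and sum of absolute values of coefficients are at most $L$. Let $u,v$ be words of length at most $L$. Parts (i) and (ii), the latter applied to $\varphi(rr^*-r^*r)$, give
\begin{equation}\label{eq:deduce}
\np{urv}\le\np r+L^2\eta,\qquad\np{r^*}\le\np r+L^2\eta.
\end{equation}
So an algebraic deduction of polynomial size is valid for approximate solutions, with a polynomial loss. We use this constantly.

We now simulate a deterministic machine with six counters $n_1,\ldots,n_6\ge0$ and finitely many states. It starts in state $q_0$ with all counters zero. In each state it either increments a specified counter, or branches according to whether a specified counter is zero, decrementing it if it is not. Some states {\em emit} relations between projections $x_i$ ($i\ge0$) and $d_l^\nu$ ($l\ge0$, $1\le\nu\le b$):
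\begin{itemize}
\item A state labelled by a polynomial $\rho$ of degree at most $3$ emits $\rho(x_{n_1},x_{n_2},x_{n_3})=0$.
\item A state labelled by $\nu$ is entered only when $n_1$ is a power $2^l$, and emits $x_{n_2}=d_l^\nu$.
\end{itemize}
Let $\mathcal P_j$ be the set of relations emitted before any counter reaches $2^j$.

\begin{lemma}\label{lem:machine}
For every such machine there is a stationary system, with distinguished variables $d^1,\ldots,d^b$, having these properties.
\begin{enumerate}
\item A solution of $\bigcup_j\mathcal P_j$ by projections in a finite von Neumann algebra $\mathcal N$ gives an exact solution in $R\,\overline\otimes\,\mathcal N$ with $d^\nu(l)=1\otimes d_l^\nu$.
\item An $\eta$--solution of depth $j$ with all $d^\nu(l)$ self--adjoint gives a $Cc^j\eta$--solution of $\mathcal P_j$ by projections in the same model, with $d_l^\nu=\rd(d^\nu(l))$.
\end{enumerate}
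\end{lemma}
\begin{proof}
The variables are $h_t,k_t,e_t$ for $1\le t\le6$, then $g_1,g_2,g_3,\Delta$, the $w^\nu$ and $d^\nu$, and one variable $Q_q$ for each state $q$. Put $E=e_1\cdots e_6$. To each transition $q\to q'$ involving counter $t$, associate a pair $(u,\chi)$. It is $(h_t,\,1-h_t^*e_th_t)$ for an increment, $(1,e_t)$ for the zero branch, and $(h_t^*,\,1-e_t)$ for a decrement.

The initial relations are $k_t=h_t$ and $e_t=1$. The step relations are as follows.
\begin{itemize}
\item[(S1)] The $h_t$ are unitaries, the $e_t,g_t,d^\nu$ are projections, and
\begin{gather*}
h_t'=h_t,\qquad k_t'=k_t^2,\qquad[k_t,e_t]=0,\\
e_t=e_t'+k_te_t'k_t^*,\qquad e_t'k_te_t'=0,\qquad e_te_t'=e_t'.
\end{gather*}
\item[(S2)] For $s\ne t$, each of $h_t,e_t,g_t$ commutes with $h_s$ and $e_s$. Each $d^\nu$ commutes with all $h_s$, and each $w^\nu$ commutes with $h_s$ for $s\ne1$.
\item[(S3)] $(w^\nu)'=w^\nu$ and $(w^\nu-d^\nu)k_1e_1'=0$.
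\item[(S4)] $\Delta E=E$, $[\Delta,h_1h_2h_3]=0$ and $(g_1-g_2)\Delta=(g_1-g_3)\Delta=0$.
\item[(S5)] $Q_{q_0}E=0$, and $Q_{q'}u(1-Q_q)\chi=0$ for each transition.
\item[(S6)] $\rho(g_1,g_2,g_3)(1-Q_q)=0$ if $q$ has label $\rho$, and $(g_2-w^\nu)(1-Q_q)=0$ if $q$ has label $\nu$.
\end{itemize}

For (i), realize $R$ as $L^\infty(\mathbb Z_2^6)\rtimes\mathbb Z^6$, where $\mathbb Z_2$ denotes the $2$--adic integers. Let $h_t$ implement translation by $1$ in coordinate $t$. Let $w^\nu$ be the $\mathcal N$--valued function equal to $d_l^\nu$ where the first coordinate is $2^l$ modulo $2^{l+1}$. At level $j$, let $n\in\{0,\ldots,2^j-1\}^6$ denote the residue modulo $2^j$. Take $k_t(j)=h_t^{2^j}$ and $g_t(j)=x_{n_t}$. Let $e_t(j)$ and $\Delta(j)$ be the indicator functions of $n_t=0$ and of $n_1=n_2=n_3$. Let $1-Q_q(j)$ indicate those $n$ for which the configuration $(q,n)$ is visited before any counter reaches $2^j$. All relations then hold. For (S5), observe that $\chi$ excludes the increment at which a counter would reach $2^j$.

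For (ii), put $N=2^j$. Write $X\approx Y$ if $\np{X-Y}\le CN^c\eta$. Variables without an argument are taken at level $j$. By (S1) and (S3), for $l\le j$ we have
\[
h_t(l)\approx h_t,\qquad w^\nu(l)\approx w^\nu,\qquad k_t(l)\approx h_t^{2^l},\qquad e_t(l)e_t\approx e_t.
\]
In each of these inductions the inherited error at most doubles from one level to the next. We claim that
\begin{equation}\label{eq:odo}
\sum_{a=0}^{N-1}h_t^ae_th_t^{*a}\approx1,\qquad e_th_t^ae_t\approx0\quad(0<a<N).
\end{equation}
The first statement follows by telescoping $\sum_{a<2^l}h_t^ae_t(l)h_t^{*a}$ in $l$. For the second, write $a=2^l+2^{l+1}m$. Then
\[
e_t(l+1)h_t^ae_t(l+1)\approx e_t(l+1)k_t(l)e_t(l+1)k_t(l+1)^m\approx0,
\]
and we multiply by $e_t$ on both sides. Put $U_n=h_1^{n_1}\cdots h_6^{n_6}$ for $n\in\{0,\ldots,N-1\}^6$. By \eqref{eq:odo} and (S2),
\begin{equation}\label{eq:units}
\sum_nU_nEU_n^*\approx1,\qquad EU_n^*U_{n'}E\approx0\quad(n\ne n').
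\end{equation}

Suppose that the machine moves from $(q,n)$ to $(q',n')$, with all counters less than $N$. Then $\chi U_nE\approx U_nE$ by \eqref{eq:odo}, and $uU_n\approx U_{n'}$. Hence (S5) gives $Q_{q'}U_{n'}E\approx Q_{q'}uQ_qU_nE$. Since $Q_{q'}u$ is a contraction,
\[
\np{Q_{q'}U_{n'}E}\le\np{Q_qU_nE}+CN^c\eta.
\]
There are at most $CN^6$ configurations. Therefore $Q_qU_nE\approx0$ for every $(q,n)$ visited before a counter reaches $N$.

For $i<N$, put $y_{t,i}=h_t^{*i}g_th_t^i$ and $y_i=y_{1,i}$. By (S4) and (S2), $y_{t,i}E\approx y_iE$. Now $y_{1,i}$ approximately commutes with $e_s$ for $s\ne1$, and $y_{2,i}$ with $e_1$. So $e_sy_iE\approx y_iE$ for all $s$, and $y_{t,i}E\approx Ey_iE$. Taking adjoints shows that $[y_{t,i},E]\approx0$. Multiply (S6) by $U_n^*$ on the left and $U_nE$ on the right. For the two kinds of relations in $\mathcal P_j$, this gives
\begin{equation}\label{eq:corner}
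\rho(y_{n_1},y_{n_2},y_{n_3})E\approx0,\qquad
y_{n_2}E\approx h_1^{*2^l}w^\nu h_1^{2^l}E\approx d^\nu(l)E.
\end{equation}
The last step uses (S3) and $e_1(l+1)E\approx E$, which holds because $l<j$.

Finally, put $\Theta(y)=\sum_nU_nEyEU_n^*$. By \eqref{eq:units}, $\Theta$ is approximately unital, $*$--preserving and multiplicative on words of length at most $3$ in the $y_i$. Thus $X_i=\re\Theta(y_i)$ satisfies $X_i^2\approx X_i$. By \eqref{eq:corner} and (S2), we have $\rho(X_{n_1},X_{n_2},X_{n_3})\approx0$ and $X_{n_2}\approx d^\nu(l)$, respectively. Summing mirrors of words gives a self--adjoint element of $\Bc$ that is $\approx X_i$. By Lemma~\ref{lem:calc}(iii) and (i), the projections $x_i=\rd(X_i)$ are as required.
\end{proof}

Given a test and $k\ge1$, we define a set $\mathcal S_k$ of relations between projections. The variables are the wires $z_1,\ldots,z_n$ of the $k$th circuit, with the input wires first, together with $p_{x,i}$ and $q_{x,a}$. Here $x\in X_k\cup Y_k$, $1\le i\le m_k$, and $a$ is a binary string of length at most $m_k$. The relations are these:
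\begin{itemize}
\item The input wires equal the $d_l^\nu$, for $l<k$. The wires commute with all variables of $\mathcal S_k$, and each gate gives $z_i=1-z_{i'}z_{i''}$.
\item $q_{x,\emptyset}=1$, and $q_{x,as}=p_{x,|a|+1}^{(s)}q_{x,a}$ for $s\in\{0,1\}$.
\item $q_{x,a}q_{y,a'}z=0$ if $z$ is the output wire labelled $(x,a,y,a')$.
\end{itemize}
The number $M$ of variables and relations is $2^{o(k)}$. If $\sigma$ is good, then $\mathcal S_k$ has a solution in a matrix algebra in which the $d_l^\nu$ are the bits of $\sigma$.

\begin{lemma}\label{lem:game}
For an $\eta$--solution of $\mathcal S_k$ by projections, the operators $K_\sigma$ formed from the $d_l^\nu$ satisfy $\sum_{\sigma\text{ bad}}\np{K_\sigma}^2\le CM^c\eta^2$.
\end{lemma}
\begin{proof}
Multiplying $\eta$ by a constant, we may assume that the input wires are exactly the $d_l^\nu$. Form $K_\omega$ from all the wires. Let $Z_i=1-2z_i$, and for $S\subseteq\{1,\ldots,n\}$ let $Z_S$ be the product of the $Z_i$, $i\in S$, in the order of~\eqref{eq:K}. Then
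\begin{equation}\label{eq:Walsh}
K_\omega=2^{-n}\sum_S(-1)^{\sum_{i\in S}\omega_i}Z_S.
\end{equation}
Write $T_\omega\simeq T'_\omega$ if $\sum_\omega\np{T_\omega-T'_\omega}^2\le CM^c\eta^2$. By Parseval's identity, a sum of squares over $\omega$ of transforms as in \eqref{eq:Walsh} is the mean of the corresponding squares over $S$. Each $Z_S$ is a word of length at most $M$. Applying~\eqref{eq:deduce} to $Z_iZ_S-Z_{S\triangle\{i\}}$, to $[v,Z_S]$ and to $\rho Z_S$, we therefore get
\[
z_iK_\omega\simeq\omega_iK_\omega,\qquad vK_\omega\simeq K_\omega v,\qquad\rho K_\omega\simeq0
\]
for each variable $v$ and relation $\rho$. For a gate, it follows that $(\omega_i-1+\omega_{i'}\omega_{i''})K_\omega\simeq0$. So the sum of $\np{K_\omega}^2$, over those $\omega$ that are not correct evaluations of the circuit, is at most $CM^c\eta^2$.

Form $L_{x,a}$ from $p_{x,1},\ldots,p_{x,m_k}$ as in~\eqref{eq:K}. Form $L'_{y,a'}\in\Bc$ in the same way from the projections that Lemma~\ref{lem:calc}(iv) assigns to the $p_{y,i}$. Both $\np{L_{x,a}-q_{x,a}}$ and $\np{L'_{y,a'}-q_{y,a'}}$ are at most $CM^c\eta$. If $z_i$ is the output wire labelled $(x,a,y,a')$, then
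\[
\omega_iL_{x,a}L'_{y,a'}K_\omega\simeq\omega_iL_{x,a}K_\omega q_{y,a'}
\simeq\omega_iq_{x,a}q_{y,a'}K_\omega\simeq q_{x,a}q_{y,a'}z_iK_\omega\simeq0.
\]
Suppose $\omega$ is the correct evaluation on a bad input. Definition~\ref{def:test}, applied to the vector $K_\omega\psi$ and the operators $L_{x,a}^*L_{x,a}$ and $L_{y,a'}^{\prime*}L'_{y,a'}$, gives
\[
\tfrac12\np{K_\omega}^2\le\sum_{(x,a,y,a')}\omega_i\,\np{L_{x,a}L'_{y,a'}K_\omega}^2.
\]
Summing over these $\omega$, and adding the incorrect ones, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
A Turing machine can list $\mathcal S_1,\mathcal S_2,\ldots$, numbering the variables other than the $d_l^\nu$ by distinct integers, and using space $o(k)$ up to the end of $\mathcal S_k$. Simulate it by a counter machine in the usual way, with two counters for the halves of the tape and one for scratch work. These counters are then bounded by $2^{o(k)}$. The other three are loaded, by repeated doubling and adding, with the indices of a relation or with $2^l$ for some $l<k$. So for some $k_0$ we have $\mathcal S_k\subseteq\mathcal P_{k+k_0}$ for all $k$.

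Take the system given by Lemma~\ref{lem:machine}. For (i), apply that lemma to the tensor product of matrix solutions of the $\mathcal S_k$. Part (ii) follows from Lemmas~\ref{lem:calc}(iii), \ref{lem:machine} and~\ref{lem:game}, since $M^c\le C2^k$.
\end{proof}

\section{Exact penalties}\label{sec:pen}

\begin{definition}
A self--adjoint polynomial $P$ in self--adjoint variables is {\em sharp with value $\gamma$} if
\begin{enumerate}
\item the supremum of $\tr P(a)$, over tuples $a$ of matrix involutions of all sizes, is $\gamma$;
\item $\varphi(P(a))\le\gamma+C\eta^2$ whenever $a$ is a tuple of $\eta$--tracial involutions in a model with $\|\psi\|=1$.
\end{enumerate}
\end{definition}

Let $B\ge4$ be a power of $2$ that exceeds the absolute constants $c$ in the proof of Lemma~\ref{lem:Y}. Those constants do not depend on $B$. Given rational weights $v_1,\ldots,v_b\ge0$ with sum at most $B-1$, the {\em value} of a finite or infinite sequence of digits is
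\[
\val(\sigma)=\sum_{l\ge0}B^{-l-1}\sum_\nu v_\nu\sigma_l^\nu\in[0,1].
\]

\begin{theorem}\label{thm:pen}
Fix a test and weights. Suppose that $\gamma$ is the value of an infinite admissible sequence, and that every admissible string of length $k$ has value at most $\gamma+2B^{-k}$. Then there is a sharp polynomial with value $\gamma$. Its degree and number of variables are bounded in terms of the test alone.
\end{theorem}

We first fold the stationary system of Theorem~\ref{thm:sim} into a finite set of relations. Keep its tuple $x$ of variables, and add variables $f,p,u_0,u_1,\mu,\lambda,y,z$. In the solutions considered below, we require $f$, $p$ and the $d^\nu$ to be projections, and $\mu,\lambda,y,z$ to be self--adjoint. Put
\begin{gather*}
s_0=pu_0(1-f),\qquad s_1=(1-p)u_1(1-f),\qquad\delta=\sum_\nu v_\nu d^\nu,\\
\Phi(T)=s_0Ts_0^*+s_1Ts_1^*,\qquad\Psi(T)=\tfrac12(s_0^*Ts_0+s_1^*Ts_1),\\
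r_1=y-B^{-1}(\delta+\Phi(y)),\qquad r_2=z-\Psi(z)-fyf.
\end{gather*}
Without any relations, we have $s_0^*s_1=0$, $\Phi(1)\le1$ and $\Psi(1)\le1-f$. We impose:
\begin{itemize}
\item[(F1)] $s_0^*s_0=s_1^*s_1=1-f$ and $\Phi(1)=1$.
\item[(F2)] $\mu=f+\frac12\Psi(\mu)$, $\mu s_i=2s_i\mu$, and $\mu$ commutes with each entry of $x$.
\item[(F3)] $\rho(x)f=0$ for each initial relation $\rho$, and $\rho(x,\Phi(x))=0$ for each step relation $\rho$.
\item[(F4)] $\lambda=f+2B^{-1}\Psi(\lambda)$ and $r_1=r_2=0$.
\end{itemize}
The objective will be
\begin{equation}\label{eq:O}
O=z-2r_2-\lambda r_1-r_1\lambda.
\end{equation}

Here is the intended solution. Let $x(l)$ be the exact solution associated with an admissible sequence $\sigma$ of value $\gamma$. In another copy of $R$, choose projections $f_l$ of trace $2^{-l-1}$, $l\ge0$, with sum $1$. Let $u_0=s_0$ and $u_1=s_1$ be partial isometries that vanish on $f=f_0$ and carry each $f_{l+1}$ onto two complementary halves of $f_l$. Put $p=s_0s_0^*$, $z=\gamma$ and
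\begin{gather*}
x=\sum_lf_l\otimes x(l),\qquad\mu=\sum_l2^{-l}f_l,\qquad\lambda=\sum_l(2/B)^lf_l,\\
y=\sum_l\val(\sigma_l,\sigma_{l+1},\ldots)f_l.
\end{gather*}
Since $\Phi(f_{l+1})=f_l$ and $\Psi(f_l)=f_{l+1}$, the relations (F1)--(F4) hold in $R\,\overline\otimes\,R$, and $O=\gamma$.

Now fix an arbitrary $\eta$--solution of (F1)--(F4), and put $x(l)=\Phi^l(x)$. Using Lemma~\ref{lem:calc}(iv), choose projections $f^\circ,p^\circ$ as mirrors of $f,p$. Then $s_0^\circ=(1-f^\circ)u_0^\circ p^\circ$ and $s_1^\circ=(1-f^\circ)u_1^\circ(1-p^\circ)$ are mirrors of the $s_i$, with error $C\eta$, and $\sum_is_i^{\circ*}s_i^\circ\le1$. For every $T\in\Ac$ we have
\begin{equation}\label{eq:PhiPsi}
\np{\Phi(T)}\le2\np T+C\eta\|T\|,\qquad
\np{\Psi(T)}\le2^{-1/2}\np T+C\eta\|T\|.
\end{equation}
The first estimate is Lemma~\ref{lem:calc}(i). For the second, $\Psi(T)\psi$ is within $C\eta\|T\|$ of $\frac12\sum_is_i^*s_i^\circ T\psi$, and the Cauchy--Schwarz inequality gives $\|\sum_is_i^*s_i^\circ\|\le\sqrt2$.

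\begin{lemma}\label{lem:fold}
For each $j$, the $x(l)$ form a $Cc^j\eta$--solution of depth $j$ in the model with vector $f\psi$. Moreover, for $D=d^\nu(l)$,
\begin{equation}\label{eq:round2}
\varphi(fDf)\le\varphi(f\rd(D)f)+Cc^l\eta^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $T_l$ be a fixed entry of $x(l)$, or its adjoint. If $T_l^\circ$ is a mirror of $T_l$ with error $t_l$, then the contraction $\sum_is_i^{\circ*}T_l^\circ s_i^\circ$ is a mirror of $T_{l+1}$ with error $2t_l+C\eta$. So $T_l$ is $C2^l\eta$--tracial. By (F2), $[\mu,T_{l+1}]$ is within $C2^l\eta$ of $2\Phi([\mu,T_l])$. Thus \eqref{eq:PhiPsi} gives $\np{[\mu,T_l]}\le C5^l\eta$.

Write $\approx$ for equality up to $Cc^l\eta$ in $\np\cdot$. The operator $V=(1-f)T_lf$ satisfies
\[
V\approx(1-f)T_l\mu f\approx(1-f)\mu T_lf\approx\tfrac12\Psi(\mu)V.
\]
Since $\|\Psi(\mu)\|\le1$, we get $V\approx0$. The same holds for $T_l^*$, so $[f,T_l]\approx0$. It follows that $T_l$ is $Cc^l\eta$--tracial for the vector $f\psi$, and that
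\begin{equation}\label{eq:inter}
T_{l+1}s_i=s_iT_ls_i^*s_i\approx s_iT_l(1-f)\approx s_iT_l.
\end{equation}
For a step relation $\rho$, let $\rho_l=\rho(x(l),x(l+1))$. By \eqref{eq:inter}, we have $\rho_{l+1}\approx\rho_{l+1}\Phi(1)\approx\Phi(\rho_l)$. Hence $\np{\rho_{l+1}}\le2\np{\rho_l}+Cc^l\eta$. Together with (F3), this proves the first assertion.

Let $w$ run over the $2^l$ words of length $l$ in $s_0,s_1$, so that $D=\sum_wwd^\nu w^*$. By \eqref{eq:inter}, $(1-D)wd^\nu\approx w(1-d^\nu)d^\nu=0$. Taking adjoints gives
\[
\varphi\big(fD(1-D)^2f\big)=\sum_w\np{d^\nu w^*(1-D)f}^2\le Cc^l\eta^2.
\]
Since $t\le\rd(t)+4t(1-t)^2$ on $[0,1]$, this proves~\eqref{eq:round2}.
\end{proof}

Let $\tilde y=\sum_{l\ge0}B^{-l-1}\Phi^l(\delta)$. This is the exact solution for $y$ of the equation $r_1=0$.

\begin{lemma}\label{lem:Y}
There is $Y\in\Ac$ with $0\le Y\le\gamma$ such that
\[
\np{(\tilde y-Y)f}\le C\eta,\qquad\varphi(f(\tilde y-Y)f)\le C\eta^2.
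\]
\end{lemma}
\begin{proof}
We work in the model with vector $f\psi$. By Lemma~\ref{lem:fold}, the conclusions of Theorem~\ref{thm:sim}(ii) hold there for every $k$, with the same projections $\pi_l^\nu$. Define the norm limits
\[
\hat Y=\lim_{n}\sum_{|\sigma|=n}\val(\sigma)K_\sigma^*K_\sigma,\qquad
Y=\lim_{n}\sum_{|\sigma|=n}\min(\val(\sigma),\gamma)K_\sigma^*K_\sigma.
\]
Then $0\le Y\le\gamma$. If the shortest initial segment of $\sigma$ that is not good has length $k$, then that segment is bad and $\val(\sigma)\le\gamma+3B^{1-k}$. If there is no such segment, then $\val(\sigma)\le\gamma+2B^{-n}$. Therefore
\[
0\le\hat Y-Y\le3\sum_{k\ge1}B^{1-k}\sum_{|\sigma|=k,\ \sigma\text{ bad}}K_\sigma^*K_\sigma.
\]
As $B>c$, we obtain $\varphi(f(\hat Y-Y)f)\le C\eta^2$. As $\hat Y-Y\le1$, we also have $\np{(\hat Y-Y)f}\le C\eta$.

It remains to compare $\hat Y$ with $\tilde y$. We have $\hat Y=\sum_lB^{-l-1}\sum_\nu v_\nu\hat\pi_l^\nu$, where $\hat\pi_l^\nu=\sum_\omega K_\omega^*\pi_l^\nu K_\omega$ and $K_\omega$ is formed from the projections preceding $\pi_l^\nu$. By \eqref{eq:Walsh}, $\hat\pi_l^\nu$ is the mean of the projections $Z_S^*\pi_l^\nu Z_S$. On $f\psi$, each of these is within $Cc^l\eta$ of $\pi_l^\nu$. Lemma~\ref{lem:calc}(iv) and \eqref{eq:round2} now give
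\[
\np{(d^\nu(l)-\hat\pi_l^\nu)f}\le Cc^l\eta,\qquad
\varphi\big(f(d^\nu(l)-\hat\pi_l^\nu)f\big)\le Cc^l\eta^2.
\]
Multiply by $B^{-l-1}v_\nu\ge0$ and sum.
\end{proof}

Call $T\in\Ac$ {\em small} if $\|T\|\le C$ and $\np T+\np{T^*}\le C\eta$. Let $T,T'$ be small, and let $A$ be a fixed polynomial in the variables. Then $AT$ and $TA$ are small, and Lemma~\ref{lem:calc}(ii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:small}
\varphi(AT)=\varphi(TA)+O(\eta^2),\qquad\varphi(TT')=O(\eta^2).
\end{equation}
In other words, on small operators $\varphi$ is a trace to second order.

\begin{proof}[Proof of Theorem~\ref{thm:pen}]
Put $\epsilon=y-\tilde y$. Then $\epsilon=r_1+B^{-1}\Phi(\epsilon)$. Since $B\ge4$, \eqref{eq:PhiPsi} shows that $\epsilon$ is small. By \eqref{eq:small} and (F4),
\begin{equation}\label{eq:mult1}
\varphi(\lambda r_1)=\varphi\big(\epsilon(\lambda-2B^{-1}\Psi(\lambda))\big)+O(\eta^2)=\varphi(f\epsilon f)+O(\eta^2).
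\end{equation}

Next let $\tilde z=\sum_{n\ge0}\Psi^n(fYf)$. Since $fYf\le\gamma f$ and $\Psi(1)\le1-f$, induction shows that the partial sums lie between $0$ and $\gamma$. So the series converges, and $0\le\tilde z\le\gamma$. The operator $\zeta=z-\tilde z$ satisfies
\[
\zeta-\Psi(\zeta)=r_2+f\epsilon f+f(\tilde y-Y)f.
\]
The right--hand side is small by Lemma~\ref{lem:Y}. Hence $\zeta$ is small, by \eqref{eq:PhiPsi}. From \eqref{eq:small} and (F1) we get $\varphi(\Psi(\zeta))=\frac12\varphi(\zeta)+O(\eta^2)$. Consequently,
\[
\varphi(z)=\varphi(\tilde z)+2\varphi(r_2)+2\varphi(f\epsilon f)+2\varphi(f(\tilde y-Y)f)+O(\eta^2).
\]
Combining this with \eqref{eq:O}, \eqref{eq:mult1} and Lemma~\ref{lem:Y}, we conclude that
\begin{equation}\label{eq:main}
\varphi(O)\le\gamma+C\eta^2
\end{equation}
for every $\eta$--solution of (F1)--(F4).

We now express all variables by involutions. Replace each of $f,p,d^\nu$ by $(1+a)/2$, with its own involution $a$. Take two more involutions $X,Z$, and put $\Pi=(1+Z)/2$. Replace each other variable by
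\[
\Pi aX\Pi+(1-\Pi)Xa(1-\Pi),
\]
again with its own $a$, and take the real part for $\mu,\lambda,y,z$. This expression is always a contraction, and it is $C\eta$--tracial if the involutions are $\eta$--tracial. For any contraction $T$, it equals $1_2\otimes T$ when $X,Z$ are the usual Pauli matrices and
\[
a=\begin{pmatrix}(1-TT^*)^{1/2}&T\\T^*&-(1-T^*T)^{1/2}\end{pmatrix}.
\]

After this substitution, let $P=O-C_0\sum_\rho\rho^*\rho$, where $\rho$ runs over (F1)--(F4). A tuple of $\eta$--tracial involutions gives an $\eta_1$--solution with $\eta_1^2=C\eta^2+\sum_\rho\varphi(\rho^*\rho)$. So for a large integer $C_0$, \eqref{eq:main} gives $\varphi(P)\le\gamma+C\eta^2$. Taking $\eta=0$ shows that $\tr P\le\gamma$ on matrices. The intended solution gives involutions in $R$ at which $P=\gamma$. They are $\|\cdot\|_2$--limits of involutions in matrix subalgebras, so the supremum over matrices is $\gamma$. The weights enter only into the coefficients of $P$.
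\end{proof}

Tests are supplied by the following refinement of $\mathrm{MIP}^*=\mathrm{RE}$.

\begin{theorem}[\cite{NZ}, building on \cite{JNVWY}]\label{thm:NZ}
For every recursively enumerable set $\Lambda$ of binary strings, there are two--player games $G_\sigma$ with the following properties. The questions are uniformly random strings of constant length, the answers have length polylogarithmic in the length of $\sigma$, and the winning condition is decidable in polynomial time. If $\sigma\in\Lambda$, then $G_\sigma$ can be won with certainty by projective measurements on a finite dimensional maximally entangled state. If $\sigma\notin\Lambda$, then no finite dimensional strategy wins with probability greater than $1/2$.
\end{theorem}

\begin{corollary}\label{cor:univ}
There are integers $m$ and $D$ such that every left computable number is the value of a sharp polynomial in $m$ variables of degree at most $D$.
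\end{corollary}
\begin{proof}
Let $W_1,W_2,\ldots$ be an effective listing of the recursively enumerable subsets of $\mathbb Q\cap[0,1]$ that contain $0$. Put $t_e=2^{-e}$ and
\[
\Omega=\{(t_e,\,1-t_e^2,\,q)\mid e\ge1,\ q\in W_e\}\subseteq[0,1]^3.
\]
Take $b=3\log_2B$, and regard a digit as an element of $\{0,\ldots,B-1\}^3$ written in binary. Let $\Lambda$ consist of the strings $\sigma$ of $k$ digits, $k\ge1$, for which $\xi(\sigma)=\sum_lB^{-l-1}\sigma_l$ is at $\ell^\infty$--distance less than $2B^{-k}$ from $\Omega$. This set is recursively enumerable.

Let $F_\sigma$ be the set of losing quadruples of the game in Theorem~\ref{thm:NZ}. Strings in $\Lambda$ are good, as one sees by transposing the second player's projections. The other strings are bad, because a finite dimensional commuting strategy is a direct sum of tensor product strategies. Polynomial time computations have circuits constructible in logarithmic space, and a quadruple has polylogarithmic length. So $(F_\sigma)$ is a test. No string is both good and bad.

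Let $\ell$ be a rational probability vector in $\mathbb R^3$. Choose the weights so that $\val(\sigma)=\ell\cdot\xi(\sigma)$, and let $\gamma$ be the maximum of $\ell$ on $\overline\Omega$. A base $B$ expansion of a maximizer is admissible. Good strings of length $k$ have value at most $\gamma+2B^{-k}$. So Theorem~\ref{thm:pen} applies, with the same test for all $\ell$.

Take $\ell$ proportional to $(2t_e,1,\epsilon)$, where $\epsilon=4^{-e-1}$. The inner product of this vector with $(t,1-t^2,q)\in\Omega$ is $1+t_e^2-(t-t_e)^2+\epsilon q$. Since $(t-t_e)^2\ge\epsilon$ for $t\ne t_e$, its supremum is $1+t_e^2+\epsilon\sup W_e$. Sharpness is preserved by increasing rational affine maps. Every left computable number is an integer translate of some $\sup W_e$, and the corollary follows.
\end{proof}

\section{Application to Bell inequalities}\label{sec:Bell}

\begin{theorem}\label{thm:Bell}
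There is an integer $n$ such that the following are equivalent for a real number $\gamma$.
\begin{enumerate}
\item $\gamma$ is left computable.
\item $\gamma$ is the Tsirelson bound of a Bell functional with rational coefficients.
\item $\gamma$ is the Tsirelson bound of such a functional in which each party has $n$ measurements, each with four outcomes.
\end{enumerate}
\end{theorem}

We must reduce a sharp polynomial to degree two without introducing errors of first order. Consider the unital free product of finitely many copies of $\mathbb Q^4$, one for each measurement. A {\em letter} is an element of one copy with values $\pm1$. An {\em identification} is a difference $x-\tilde x$ of two letters. A {\em scheme} is such a free product together with finitely many identifications. We write $\equiv$ for congruence modulo the ideal they generate. A {\em realization} of a scheme is a unital $*$--representation by matrices in which the identifications vanish.

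The next lemma uses familiar devices from the theory of constraint system games; compare~\cite{Sl}.

\begin{lemma}\label{lem:lin}
Let $W$ be a finite set of words in the letters of a scheme. One can enlarge the scheme so that it contains letters $X$ and $T_w$, $w\in W$, with
\[
T_wX+XT_w\equiv w+w^*.
\]
Moreover, after tensoring with an identity matrix, every realization of the old scheme extends to one of the new scheme in which $T_w=\left(\begin{smallmatrix}0&w\\w^*&0\end{smallmatrix}\right)\otimes1$.
\end{lemma}
\begin{proof}
We can make two letters commute by adding a measurement and identifying them with its two generating letters. Every $\pm1$--valued function of the two is then congruent to a letter. By adding the six measurements of the Mermin--Peres magic square~\cite{Me}, and identifying the two copies of each entry, we obtain letters $X,Z$ with $XZ\equiv-ZX$. These are realized by Pauli matrices in $\mathbb M_4(\mathbb C)$. Add two such pairs $X,Z$ and $X_1,Z_1$, to be realized on separate tensor factors. Put $\Pi=(1+Z)/2$ and $\Pi_1=(1+Z_1)/2$.

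Using the second pair, we can add a letter $T'\equiv xTx$ for given letters $x,T$. Add letters $T'$ and $H$. Make $X_1,Z_1$ commute with $x,T,T'$, and make $Z_1$ commute with $H$. Identify the letter representing $\Pi_1H+1-\Pi_1$ with the one representing $\Pi_1T+1-\Pi_1$. Do the same for $H$ and $T'$, with $\Pi_1$ and $1-\Pi_1$ interchanged. Then $H\equiv\Pi_1T+(1-\Pi_1)T'$. Finally, make $xX_1$ commute with $H$. This gives $(1-\Pi_1)(xTx-T')\equiv0$, and conjugation by $X_1$ gives the complementary relation. Conversely, all these identifications hold if $T'=xTx$ and $x,T$ act trivially on the factor carrying $X_1,Z_1$.

Make $X,Z$ commute with each old letter $a$, so that $\hat a=\Pi a+1-\Pi$ is represented by a letter. Starting from $T_1=X$, add letters $T_{aw}\equiv\hat aT_w\hat a$ as needed. Then $T_w\equiv\Pi wX+Xw^*\Pi$, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bell}]
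Clearly (iii) implies (ii). Strategies with entries in $\mathbb Q(i)$ are dense, so (ii) implies (i). Assume (i), and let $P=\sum_wc_ww$ be a sharp polynomial with value $\gamma$, as in Corollary~\ref{cor:univ}. Take one measurement for each variable, and regard the variable as one of its generating letters.

Apply Lemma~\ref{lem:lin} to all words of length at most $D$ in these letters. For each such word, fix an expression of $w+w^*-(T_wX+XT_w)$ as a rational linear combination of terms $u(x-\tilde x)v$. Here $u,v$ are words in letters and $x-\tilde x$ is an identification. For each term, put
\[
M=\tfrac12(vu+(vu)^*),\qquad N=\tfrac12(M-xMx),
\]
and add two new letters $S,\tilde S$. In any realization, $N$ is a self--adjoint contraction that anticommutes with $x$. We may therefore realize $S,\tilde S$ as the involutions $N\pm x(1-N^2)^{1/2}$, and then
\begin{equation}\label{eq:N}
N-\tfrac12(S+\tilde S)=0.
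\end{equation}
Apply Lemma~\ref{lem:lin} again, to the words occurring in \eqref{eq:N}. The left--hand side of \eqref{eq:N} becomes congruent to $\frac12(LX'+X'L)$, where $X'$ is a letter and $L$ is a linear form in letters that vanishes in these realizations. Let $\mathcal L$ consist of these forms and of all identifications. The resulting scheme does not depend on $\gamma$, and it fixes $n$. Every tuple of matrix involutions, tensored with an identity matrix, extends to a realization in which $\mathcal L$ vanishes.

Now represent the free product in the algebra $\Ac$ of a model with $\|\psi\|=1$. Suppose that all letters are $\eta$--tracial and that $\np L\le\eta$ for $L\in\mathcal L$. Then the left--hand side of \eqref{eq:N} is small, and so is $\epsilon=x-\tilde x$. Since $x$ and $\tilde x$ are involutions, we have $x\epsilon x=-\epsilon+\epsilon^2x$. Hence \eqref{eq:small} gives $\varphi(\epsilon xMx)=-\varphi(\epsilon M)+O(\eta^2)$. Up to $O(\eta^2)$, we therefore have
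\[
\re\varphi(u\epsilon v)=\varphi(\epsilon M)=\varphi(\epsilon N)=\tfrac12\re\varphi\big((x-\tilde x)(S+\tilde S)\big).
\]
The last expression is quadratic in letters. Substitute it in $P=\frac12\sum_wc_w(w+w^*)$. We get a quadratic form $Q=\sum_{i,j}q_{ij}x_ix_j$ in the letters, with $(q_{ij})$ rational and symmetric, such that
\begin{equation}\label{eq:Q}
\varphi(Q)=\varphi(P)+O(\eta^2)\le\gamma+C\eta^2.
\end{equation}

A strategy consists of commuting representations $\mathsf A,\mathsf B$ of the free product and a unit vector $\psi$. Put $\xi_i=(\mathsf A(x_i)-\mathsf B(x_i))\psi$ and
\begin{align*}
G&=\sum_{i,j}q_{ij}\,\varphi(\mathsf A(x_i)\mathsf B(x_j)),\\
J&=C_1\sum_i\big(2-2\varphi(\mathsf A(x_i)\mathsf B(x_i))\big)+2\sum_{L\in\mathcal L}\varphi(\mathsf A(L)\mathsf B(L)).
\end{align*}
For an integer $C_1$, these are rational Bell functionals. The first sum in $J$ is $\sum_i\|\xi_i\|^2$, and
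\[
2\varphi(\mathsf A(L)\mathsf B(L))=\np{\mathsf A(L)}^2+\np{\mathsf B(L)}^2-\np{\mathsf A(L)-\mathsf B(L)}^2.
\]
So for large $C_1$,
\[
J\ge\eta^2:=\sum_i\|\xi_i\|^2+\sum_{L\in\mathcal L}\big(\np{\mathsf A(L)}^2+\np{\mathsf B(L)}^2\big).
\]
With this $\eta$, inequality \eqref{eq:Q} applies to both $\mathsf A$ and $\mathsf B$. Thus
\[
2G=\varphi(\mathsf A(Q))+\varphi(\mathsf B(Q))-\sum_{i,j}q_{ij}\langle\xi_i,\xi_j\rangle\le2\gamma+C\eta^2.
\]
For a large integer $C_2$, it follows that $G-C_2J\le\gamma$ for all strategies.

Conversely, let $\mathsf A$ be a realization in which $\mathcal L$ vanishes. Let $\mathsf B$ be its complex conjugate, and let $\psi$ be maximally entangled. Then $J=0$ and $G=\tr P$. So the Tsirelson bound of $G-C_2J$ is $\gamma$.
\end{proof}

The maximum of a rational Bell functional over strategies of a given dimension is computable. So if $\gamma$ is not computable, then no computable function of $k$ bounds the dimension needed to come within $1/k$ of this one Tsirelson bound.

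The {\em commuting value} of a Bell functional is its supremum over commuting measurements on arbitrary Hilbert spaces. Lin's theorem $\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$~\cite{Lin} gives a computable sequence of games $G_e$ with the following properties. If the $e$th Turing machine halts, then $G_e$ has commuting value at most $1/2$. Otherwise, $G_e$ has a perfect synchronous commuting strategy, given by projective measurements in a finite von Neumann algebra.

\begin{theorem}\label{thm:co}
There is a rational Bell functional whose commuting value is not computable.
\end{theorem}
\begin{proof}
Allow models to consist of commuting von Neumann algebras on any Hilbert space. In the definitions of good strings, sharp polynomials and realizations, replace matrix algebras by finite von Neumann algebras. None of the estimates above uses finite dimensionality. The exact solutions now lie in tensor products of finite von Neumann algebras, and the standard form replaces the maximally entangled state. So Theorem~\ref{thm:pen}, and the conversion of sharp polynomials to Bell functionals, hold for commuting values with the same proofs.

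Let a machine print $G_1,G_2,\ldots$, finishing $G_e$ at step $t_e$, and put $k_e=2^{t_e}$. Take $b=1$ and $v_1=1$. If $\sigma$ has length $k_e$ and ends in $1$, let $F_\sigma$ consist of the losing quadruples of $G_e$ whose questions have positive probability. Otherwise, let $F_\sigma$ be empty. The required circuits can be printed in space $O(\log k)$, so this is a test. The hypotheses of Theorem~\ref{thm:pen} hold with $\gamma=\sum_eB^{-k_e}$, where the sum is over the machines that do not halt. Since $B\ge4$, this number determines the halting problem.
\end{proof}

\begin{remark}
The same test, built from the games of~\cite{JNVWY}, gives an uncomputable Tsirelson bound without the use of Theorem~\ref{thm:NZ}. That theorem is needed only to obtain every left computable number. We have not proved the corresponding description of all commuting values.
\end{remark}

\section{Quantum Horn bodies}\label{sec:Horn}

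The {\em eigenvalue function} of a self--adjoint matrix is the nonincreasing, right--continuous function on $[0,1)$ having the same distribution. The body $K^{a_1,a_2}_{\alpha,\beta,\infty}$ is the closure, under weak$^*$--convergence of distributions, of the set of eigenvalue functions of the matrices~\eqref{eq:pencil}. It is compact. A {\em rational spectral statistic} is a functional
\[
\lambda\longmapsto\int_0^1F(\lambda(t))\,dt,
\]
where $F$ is continuous and piecewise polynomial, with rational coefficients and finitely many rational break points.

\begin{theorem}\label{thm:Horn}
There are positive definite matrices $a_1,a_2$ with entries in $\mathbb Q(i)$, and sequences $\alpha,\beta$ of positive integers, such that the maxima of rational spectral statistics on $K^{a_1,a_2}_{\alpha,\beta,\infty}$ are exactly the left computable numbers.
\end{theorem}
\begin{proof}
Such maxima are left computable, because unitaries with entries in $\mathbb Q(i)$ are dense. For the converse, let $P$ be a sharp polynomial with value $\gamma$, as in Corollary~\ref{cor:univ}.

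We first pass to two variables with fixed spectra. Let $N\ge2m+1$ be a power of $4$. A normalized Hadamard matrix gives a rational orthonormal basis $\xi_0,\ldots,\xi_{N-1}$ of $\mathbb C^N$ with $\xi_0=N^{-1/2}(1,\ldots,1)$. For involutions $u_1,\ldots,u_m\in\mathbb M_d(\mathbb C)$, put $Q_0=\xi_0\xi_0^*\otimes1$ and
\[
Q_1=\tfrac12\sum_{i=1}^m\Big((\xi_{2i-1}\xi_{2i-1}^*+\xi_{2i}\xi_{2i}^*)\otimes1+(\xi_{2i-1}\xi_{2i}^*+\xi_{2i}\xi_{2i-1}^*)\otimes u_i\Big).
\]
These are mutually orthogonal projections of ranks $d$ and $md$. Let $\alpha=(N,\ldots,1)$. Let $\beta$ have $m$ entries equal to $3$, one equal to $2$ and the other $N-m-1$ equal to $1$. Then
\begin{equation}\label{eq:pair}
x_1=\diag(\alpha)\otimes1,\qquad x_2=1+Q_0+2Q_1
\end{equation}
have the spectra prescribed in \eqref{eq:pencil}. The projections $Q_0,Q_1$ and the spectral projections $E_j$ of $x_1$ are polynomials in $x_1,x_2$. So are the matrix units $NE_jQ_0E_k$. Hence there are fixed self--adjoint polynomials $t_i$ with $t_i(x_1,x_2)=1\otimes u_i$ for all pairs~\eqref{eq:pair}.

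Let $\theta(t)=(3t-t^3)/2$. With $\operatorname{sgn}(0)=1$, we have $|\theta(t)-\operatorname{sgn}(t)|\le(t^2-1)^2$ on $\mathbb R$. For arbitrary matrices $x_1,x_2$ with the prescribed spectra, the $t_i$ are uniformly bounded and the $\operatorname{sgn}(t_i)$ are involutions. By H\"older's inequality, for a large integer $C$ the polynomial
\[
\tilde P=P(\theta(t_1),\ldots,\theta(t_m))-C\sum_i(t_i^2-1)^2
\]
satisfies $\tr\tilde P\le\tr P(\operatorname{sgn}(t_1),\ldots,\operatorname{sgn}(t_m))\le\gamma$. The pairs \eqref{eq:pair} show that the supremum of $\tr\tilde P$ is $\gamma$. The degree of $\tilde P$ is bounded independently of $\gamma$.

Now we linearize. By \cite[Lemma~2.9]{CD08}, a complex polynomial in two variables whose trace vanishes on all pairs of self--adjoint matrices with spectra in $[1,2]$ is a sum of commutators. It follows that, as $(a_1,a_2)$ runs over such pairs, the polynomials
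\[
(\tr\otimes\mathrm{id})\big((a_1\otimes x_1+a_2\otimes x_2)^p\big)=\sum_{|w|=p}\tr(w(a_1,a_2))\,w
\]
span the homogeneous polynomials of degree $p$ modulo commutators. Indeed, if a tracial functional $\tau$ annihilates them all, then $\sum_w\tau(w)w$ is a sum of commutators. Its coefficients then sum to zero on each cyclic class of words, and so $\tau=0$ in degree $p$.

By density, finitely many pairs with entries in $\mathbb Q(i)$ suffice for all the degrees that occur. Solving a linear system over $\mathbb Q(i)$ and taking real parts, we express $\tr\tilde P(x_1,x_2)$ as a rational linear combination of moments of finitely many fixed operators $a_1^{(k)}\otimes x_1+a_2^{(k)}\otimes x_2$. Their spectra lie in $[2,4N]$. As in the proof of \cite[Theorem~3.6]{CD08}, we separate them by scaling, and put
\[
a_j=\bigoplus_k(4N)^ka_j^{(k)},\qquad(j=1,2).
\]
The blocks of $a_1\otimes x_1+a_2\otimes x_2$ then have spectra in fixed disjoint intervals with rational endpoints. Choose the appropriate polynomial on each interval, and interpolate linearly between the intervals. This gives $F$ with
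\[
\tr F(a_1\otimes x_1+a_2\otimes x_2)=\tr\tilde P(x_1,x_2)
\]
for all $x_1,x_2$ with the prescribed spectra. The corresponding statistic has maximum $\gamma$, and $a_1,a_2,\alpha,\beta$ do not depend on $\gamma$.
\end{proof}

In particular, this body has no description analogous to Horn's. If it were cut out by a recursively enumerable list of non--strict inequalities between computable continuous functions of the eigenvalue function, then compactness would let us approximate the maximum of each rational spectral statistic from above. Every left computable number would then be computable.

\end{document}
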